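\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Periodicity from equalities of skew Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We differentiate the Jacobi--Trudi determinant to show that if a connected skew shape shares its Schur function with a shape other than its rotation, then its leading asymmetry is periodic outside one residue class. This gives the conjecture of McNamara and van Willigenburg for new families of shapes, with any number of thick parts of any thickness. The full conjecture is not proved here.
\end{abstract}
\maketitle

Two skew shapes are \emph{equivalent} if they have the same Schur function. Billera, Thomas, and van Willigenburg~\cite{BTW} classified equivalent ribbons, and Reiner, Shaw, and van Willigenburg~\cite{RSW} reduced the general problem to connected shapes. McNamara and van Willigenburg~\cite[Conj.~5.7]{MW} conjectured that every equivalence comes from rotating factors in a composition, a shape built from evenly spaced copies of a smaller one. Olson-Harris~\cite[Thm.~5.3.9]{OH} proved that such rotations are equivalences. Jin and Li~\cite{JL} proved the converse for shapes that are ribbons apart from a single $2\times m$ or $m\times 2$ block.

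Call a connected shape $D$ \emph{rigid} if it is equivalent only to itself and to its rotation $D^*$ by $180^\circ$. The conjecture predicts that a shape which is not rigid has a periodic structure. We prove one periodicity statement for all such shapes. It controls only a leading term, so it falls short of the conjecture, but it settles the equality problem for every shape that violates it. We first derive a quadratic formula, then deduce periodicity from it, and finally read off the result from the diagram.

\section{A quadratic formula}

Let $D$ be a connected skew shape with $\ell$ rows. Number its diagonals $1,\dots,n$ from the southwest, and let its $i$th row from the bottom occupy the diagonals $b_i+1,\dots,a_i$. Then $0=b_1<\dots<b_\ell$ and $a_1<\dots<a_\ell=n$, and connectedness says that $b_{i+1}\le a_i$. The Jacobi--Trudi formula~\cite[I.5]{Mac} reads
\[
 s_D=\det(h_{a_i-b_j})_{i,j=1}^{\ell},
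\]
where $h_0=1$ and $h_j=0$ for $j<0$. This polynomial is irreducible in $\mathbb Z[h_1,h_2,\dots]$ \cite{RSW,BRW}. In particular, any shape equivalent to $D$ is connected.

From now on we treat $h_0$ as a variable too, and work over $\mathbb Q(h_0,\dots,h_n)$. Put
\[
 A=\{a_1,\dots,a_{\ell-1}\},\qquad B=\{b_2,\dots,b_\ell\},\qquad M=(h_{a-b})_{a\in A,\,b\in B}.
\]
The \emph{core} of $D$ is the set of its cells whose southeast neighbor also lies in $D$. At $h_0=1$ the determinant of $M$ is the Schur function of the core, so $M$ has an inverse $(g_{ba})$. With all sums over $a\in A$ and $b\in B$, set
\begin{align*}
 t_D&=h_n-\sum h_{n-b}\,g_{ba}\,h_a, & q(x)&=1-\sum g_{ba}\,h_a\,x^b,\\
 G(x,y)&=\sum g_{ba}\,x^by^{n-a}, & \bar q(y)&=1-\sum h_{n-b}\,g_{ba}\,y^{n-a}.
\end{align*}
Thus $t_D$ is the Schur complement of $M$ in the Jacobi--Trudi matrix. Our main object is the power series
\[
 K(x,y)=\frac{G(x,y)}{q(x)\,\bar q(y)},\qquad\text{with parts}\qquad K^\pm(x,y)=\frac{K(x,y)\pm K(y,x)}2 .
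\]
It is divisible by $xy$. Rotating $D$ replaces $(A,B)$ by $(n-B,n-A)$. This fixes $t_D$, exchanges $q$ with $\bar q$, and exchanges $x$ with $y$ in $G$ and $K$.

For a series $F(x,y)$, define
\[
 N(F)=F(x,y)F(x,z)+F(x,y)F(z,y)-F(x,z)F(z,y).
\]
Congruences between series are taken modulo $x^{n+1}$, $y^{n+1}$, and $z^{n+1}$. Primes mark the objects attached to a second shape $D'$.

\begin{lemma}\label{L:quad}
If $s_D=s_{D'}$, then $D'$ has $n$ diagonals, $t_D=t_{D'}$, and
\[
 K^+\equiv K'^+\qquad\text{and}\qquad N(K^-)\equiv N(K'^-).
\]
\end{lemma}

\begin{proof}
Write $\partial_j=\partial/\partial h_j$. At $h_0=1$ we have $s_D=\pm t_D\det M$, and $h_n$ occurs in neither $t_D-h_n$ nor $\det M$. So $h_n$ is the last variable occurring in $s_D$, and $t_D=s_D/\partial_ns_D$ at $h_0=1$. Since $t_D$ is homogeneous of degree one in $h_0,\dots,h_n$, the function $s_D$ determines both $n$ and $t_D$.

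Let $0\le j\le n$. The rule $\partial_jM^{-1}=-M^{-1}(\partial_jM)M^{-1}$ gives
\begin{align*}
 \partial_jt_D&=[z^{n-j}]\,q(z)\bar q(z), &
 \partial_jq(x)&=-[z^{n-j}]\,G(x,z)q(z),\\
 \partial_jG(x,y)&=-[z^{n-j}]\,G(x,z)G(z,y), &
 \partial_j\bar q(y)&=-[z^{n-j}]\,\bar q(z)G(z,y).
\end{align*}
By the first formula, $q\bar q\equiv q'\bar q'$. Hence the functionals
\[
 L_j(F)=[z^{n-j}]\,q(z)\bar q(z)F\qquad(0\le j\le n)
\]
are the same for $D$ and $D'$. Their values determine $F$ modulo $z^{n+1}$, because $q\bar q$ has constant term $1$. The other three formulas give
\[
 \partial_j\log\bigl(q(x)\bar q(x)\bigr)=-2L_j\bigl(K^+(x,z)\bigr)
 \qquad\text{and}\qquad
 \partial_jK=L_j\bigl(N(K)\bigr).
\]
The first of these shows that $K^+\equiv K'^+$.

Exchanging $x$ and $y$ turns $N(K^++K^-)$ into $N(K^+-K^-)$. As $N$ is quadratic, the second gives
\[
 \partial_jK^+=L_j\bigl(N(K^+)+N(K^-)\bigr).
\]
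Differentiating $K^+\equiv K'^+$ now shows that $N(K^-)\equiv N(K'^-)$.
\end{proof}

The truncation in Lemma~\ref{L:quad} still leaves enough information to tell shapes apart.

\begin{lemma}\label{L:degree}
Among connected shapes with $n$ diagonals, $D$ is determined by the terms of $K$ of total degree at most $n$.
\end{lemma}

\begin{proof}
For $j\in\{i,i+1\}$, let $\rho(i,j)$ be the rank of the array of coefficients of $x^uy^v$ in $K$ with $u\le i$ and $v\le n-j$. These monomials have degree at most $n$. Multiplying by $q(x)\bar q(y)$ applies invertible triangular row and column operations to the array. So $\rho(i,j)$ is the rank of the submatrix $(g_{ba})_{b\le i,\,a\ge j}$ of $M^{-1}$.

The kernel of this submatrix consists of the vectors $\xi$ supported on $\{a\ge j\}$ for which $M^{-1}\xi$ is supported on $\{b>i\}$. Now $M$ sends every vector supported on $\{b>i\}$ to one supported on $\{a>i\}$. Therefore
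\[
 \rho(i,j)=\#\{a\in A: a\ge j\}-\#\{b\in B: b>i\}.
\]
Thus $\rho(i,i)-\rho(i,i+1)$ is the indicator function of $A$, and $\rho(i,i)-\rho(i-1,i)$ is that of $B$.
\end{proof}

\begin{remark}
Lemma~\ref{L:quad} adapts a standard step in the study of matrices with equal principal minors, where one compares products of entries around cycles of lengths two and three~\cite{Lo,CGGR}.
\end{remark}

\section{Application to leading terms}

The lowest-degree part of Lemma~\ref{L:quad} is an equation for two sequences, which we treat on its own. Say that a sequence $(\epsilon_i)$ is \emph{$(c,d)$-periodic} if
\[
 \epsilon_i=\epsilon_j\qquad\text{whenever}\quad 1\le i,j\le n\quad\text{and}\quad i\equiv j\not\equiv c\pmod d .
\]

\begin{lemma}\label{L:period}
Let $a,b\le n$. Let $(\alpha_i)_{i\in\mathbb Z}$ and $(\beta_i)_{i\in\mathbb Z}$ be nonzero sequences in a field of characteristic zero, supported in $0<i<a$ and $0<i<b$ respectively, with $\alpha_{a-i}=-\alpha_i$ and $\beta_{b-i}=-\beta_i$. Suppose that
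\begin{equation}\label{E:triple}
 \alpha_u(\beta_v+\beta_w)+\alpha_v(\beta_u+\beta_w)+\alpha_w(\beta_u+\beta_v)=0
\end{equation}
for all integers $u,v,w\le n$ with $u+v+w=a+b$.

Then the two supports have different maxima. Name the sequences so that $\alpha$ has the smaller maximum, and let $d$ be the greatest common divisor of its support. Then $d$ divides $a$, we have $2\le d\le a/3$, and $\beta$ is $(b,d)$-periodic.
\end{lemma}

\begin{proof}
Let $I$ be the support of $\alpha$, with least element $p$ and greatest element $p'=a-p$. Let $m$ and $m'=b-m$ be the least and greatest elements of the support of $\beta$. We may assume that $p'\le m'$. Then $\alpha_b=\beta_b=0$, and the triple $(b,i,a-i)$ in~\eqref{E:triple} gives
\begin{equation}\label{E:even}
 \beta_{a-i}=\beta_i\qquad(i\in I).
\end{equation}
If $p'=m'$, the same holds with the sequences exchanged. Then $\beta_p\ne0$ and $\alpha_m\ne0$, so $p=m$ and $a=b$. But now~\eqref{E:even} says that $\beta_p=-\beta_p$. Hence $p'<m'$. Also $p\ne p'$, since $\alpha_{p'}=-\alpha_p$. So $d$ divides $a=p+p'$, and $a\ge3d$.

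\smallskip
\emph{Step 1: $\beta$ is constant on $I$.}
Put $\theta=\beta_a$. For $i\in I$, the triple $(a,i,b-i)$ gives
\[
 \alpha_i(\theta-\beta_i)+\alpha_{b-i}(\theta+\beta_i)=0 .
\]
Suppose that $\beta_i\ne\theta$. Then $b-i\in I$ and $\beta_i\ne-\theta$. So $i+a-b$ lies in $I$, and~\eqref{E:even} gives $\beta_{i+a-b}=-\beta_i\ne\theta$. If $a\ne b$, repeating this produces infinitely many elements of $I$. If $a=b$, it gives $\beta_i=0=\theta$. Both are impossible, so $\beta_i=\theta$ for all $i\in I$.

\smallskip
\emph{Step 2: closed sets.}
Let $i\in I$ and $1\le x\le n-i$. The triple $(a-i,\,b-x,\,x+i)$ gives
\begin{equation}\label{E:move}
 \beta_{x+i}=\beta_x\qquad\text{if}\quad b-x\notin I\quad\text{and}\quad x+i\notin I .
\end{equation}
Call $X\subseteq[1,n]$ \emph{closed} if every $x\in X$ satisfies
\begin{enumerate}
 \item[(a)] $x+i\in X$ whenever $i\in I$ and $x+i\le n$, and
 \item[(b)] $x-p'\in X$ if $x>p'$.
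\end{enumerate}
We claim that a closed set is a union of residue classes modulo $d$ in $[1,n]$. Adding $p$ modulo $a$ preserves $X\cap[1,a]$, by (a) when $x\le p'$ and by (b) otherwise. So $X\cap[1,a]$ is a union of classes modulo $\gcd(p,a)$. Each of these has a representative $x\le p$, and $x+i\le a$ for every $i\in I$. By (a), $X\cap[1,a]$ is then a union of classes modulo $d$. Finally, for $a<x\le n$ we have $x\in X$ if and only if $x-p'\in X$. This proves the claim.

To show that $d\ge2$, it is now enough to find a closed set other than $\emptyset$ and $[1,n]$.

\smallskip
\emph{Step 3: the case $\theta\ne0$.}
Let $X=\{x:\beta_x=\theta\}$. It contains $I$ and omits $b-p$. If $x\in X$, then $\beta_{b-x}=-\theta$, so $b-x\notin I$. Now (a) follows from~\eqref{E:move} and $I\subseteq X$. If $x\in X$ and $x>p'$, then $x<b$, so both $x$ and $b-(x-p')$ exceed $p'$. Thus (b) also follows from~\eqref{E:move}.

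\smallskip
\emph{Step 4: the case $\theta=0$.}
Scale $\beta$ so that $\beta_m=1$, and define $r\ge1$ by
\[
 \beta_m=\beta_{2m}=\dots=\beta_{rm}=1\ne\beta_{(r+1)m}.
\]
First, $b-km\notin I$ for $1\le k\le r+1$. This holds for $k=1$ because $m'>p'$. Suppose it holds for some $k\le r$ and fails for $k+1$. Then~\eqref{E:move} with $i=b-(k+1)m$ and $x=m$ gives $\beta_{b-km}=1$, whereas $\beta_{b-km}=-1$.

Next, \eqref{E:move} and induction on $k$ give $\beta_{p'+km}=1$, and hence $p'+km\le m'$, for $1\le k\le r$. So $p'+(r+1)m\le n$, and~\eqref{E:move} yields
\begin{equation}\label{E:run}
 \beta_{i+km}=\beta_{km}\qquad\text{if}\quad i\in I,\quad 1\le k\le r+1,\quad i+km\notin I .
\end{equation}

No two elements of $I$ differ by $m$. Otherwise, take the largest $i$ with $i,\,i+m\in I$, and put $j=i+(r+1)m$. If $j\notin I$, then~\eqref{E:run} for $i$ and for $i+m$ assigns to $\beta_j$ the two values $\beta_{(r+1)m}$ and $1$. If $j\in I$, then $j+m\notin I$, and~\eqref{E:run} for $i+m$ and for $j$ assigns the same two values to $\beta_{j+m}$. It follows that
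\begin{equation}\label{E:next}
 \beta_{i+m}=1\qquad(i\in I).
\end{equation}

Let $X=\{x:\beta_x=1\ne\beta_{x+m}\}$. It contains $rm$, and it is disjoint from $I$ because $\theta=0$. Take $x\in X$. Since $\beta_{b-x}=-1$, we have $b-x\notin I$, and $b-x-m\notin I$ by~\eqref{E:next}.

For (a), let $i\in I$ with $x+i\le n$. If $\beta_{x+i+m}=1$, then $x+i+m$ is at most $n$ and is not in $I$, so~\eqref{E:move} gives $\beta_{x+m}=1$, which is false. Thus $\beta_{x+i+m}\ne1$. Then $x+i\notin I$ by~\eqref{E:next}, and $\beta_{x+i}=1$ by~\eqref{E:move}. So $x+i\in X$.

For (b), let $x>p'$. We have $x<m'$, because $\beta_{m'}=-1$. So $x+m\le n$ and $b-(x+m-p')>p'$. Now~\eqref{E:move} gives $\beta_{x-p'}=\beta_x$ and $\beta_{x+m-p'}=\beta_{x+m}$, and so $x-p'\in X$.

\smallskip
\emph{Step 5: periodicity.}
Let $Y\subseteq[1,n]$ be a residue class modulo $d$ other than that of $b$. Then $b-x\notin I$ for all $x\in Y$. If $Y$ is not the class of $0$, it is disjoint from $I$, and~\eqref{E:move} shows that every level set of $\beta$ on $Y$ is closed. If $Y$ is the class of $0$, then $\{x\in Y:\beta_x=\theta\}$ contains $I$, and is closed by~\eqref{E:move}. In both cases $\beta$ is constant on $Y$.
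\end{proof}

If $D\ne D^*$, then $K^-$ has a nonzero term of degree at most $n$, by Lemma~\ref{L:degree}. Write the lowest homogeneous part of $2K^-$ as $\sum_i\epsilon_ix^iy^{c-i}$. We call $\epsilon$ the \emph{leading asymmetry} of $D$, and $c$ its \emph{degree}.

\begin{theorem}[Periodicity of the leading asymmetry]\label{T:main}
Let $D$ be a connected skew shape with $n$ diagonals that is not rigid. Then $D\ne D^*$. If its leading asymmetry $\epsilon$ has degree $c$, there is an integer $d$ with $2\le d\le n/3$ such that $\epsilon$ is $(c,d)$-periodic and some multiple of $d$ lies in $[c,n]$.
\end{theorem}

\begin{proof}
Choose $D'\ne D,D^*$ with $s_{D'}=s_D$, and put $\alpha=K^--K'^-$ and $\beta=K^-+K'^-$. Since $K^+\equiv K'^+$, we have
\[
 \alpha\equiv K(x,y)-K'(x,y)\qquad\text{and}\qquad\beta\equiv K(x,y)-K'(y,x).
\]
By Lemma~\ref{L:degree}, their lowest homogeneous parts $\sum\alpha_ix^iy^{a-i}$ and $\sum\beta_ix^iy^{b-i}$ have degrees $a,b\le n$. Both parts are antisymmetric and divisible by $xy$.

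For antisymmetric $F$ we have
\[
 N(F)=F(x,y)F(x,z)+F(y,x)F(y,z)+F(z,x)F(z,y).
\]
So the second congruence of Lemma~\ref{L:quad} says that
\[
 \sum\alpha(x,y)\,\beta(x,z)\equiv0,
\]
where the sum runs over the six orderings of the variables. When $u+v+w=a+b$, the coefficient of $x^uy^vz^w$ in $\alpha(x,y)\beta(x,z)$ is $\alpha_{a-v}\beta_{b-w}=\alpha_v\beta_w$. This gives~\eqref{E:triple}.

Apply Lemma~\ref{L:period}, exchanging the names $\alpha$ and $\beta$ if necessary. The sequence $(\beta_i)$ is $(b,d)$-periodic. The sequence $(\alpha_i)$ is $(a,d)$-periodic, since it vanishes off the class of $a$. Their supports differ, so they cannot cancel in $2K^-=\alpha+\beta$. Hence $c=\min(a,b)$, and $\epsilon$ is one of the two sequences or, when $a=b$, their sum. In each case it is $(c,d)$-periodic. The required multiple of $d$ is $a$.
\end{proof}

\begin{remark}
Step 2 is a one-sided form of the periodicity argument of Fine and Wilf~\cite{FW}. For ribbons $a=b=n$, and~\eqref{E:triple} compares the coefficients of the monomials $h_ih_jh_k$ in $s_D$ and $s_{D'}$. Deducing periodicity from the $h$-expansion is the approach of~\cite{BTW} and~\cite{JL}. Passing to $K$ avoids the cancellations that thick parts cause in that expansion.
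\end{remark}

\section{Periodicity rule for unmatched components}

We now compute the leading asymmetry from the diagram. The matrix $M$ is block lower triangular, with a break after the row $a_i$ whenever $a_i<b_{i+2}$. We call its diagonal blocks the \emph{components} of $D$. A component with first column $b$ and last row $a$ has \emph{position} $b$ and \emph{length} $a-b$. The intervals $[b,a]$ of distinct components are disjoint.

A component of positive length is the Jacobi--Trudi matrix of a connected component $C$ of the core, which occupies the diagonals $b+1,\dots,a$. A component $C$ of length zero is the matrix $(h_0)$. It records two consecutive rows of $D$ that share just one column, and we regard it as an empty shape, with $t_C=h_0$. In either case, the corner entry of the inverse of the block is
\[
 g_{ba}=1/t_C .
\]
By triangularity, every term of $G$ of degree at most $n$ comes from the inverse of one component. The contribution of $C$ has lowest term $x^by^{n-a}/t_C$.

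Components of length $f$ are equivalent exactly when they have the same $t_C$. For $f>0$ this follows from Lemma~\ref{L:quad} and irreducibility, as $s_C$ is the numerator of $t_C$ at $h_0=1$. Moreover $t_C-h_f$ does not involve $h_f$. So the functions $1/t_C$ for inequivalent components of length $f$ have distinct poles in $h_f$, and they are linearly independent over $\mathbb Q$.

Suppose that $D\ne D^*$. A component of one of $D$ and $D^*$ is \emph{unmatched} if the other does not have the identical component at the same position. We use three statistics:
\begin{align*}
 e&=\text{the greatest length of a component},\\
 f&=\text{the greatest length of an unmatched component},\\
 l&=\text{the least position of an unmatched component}.
\end{align*}
The coefficients of $q$ below degree $l$ depend only on the components at positions less than $l$. Thus $q$ and $\bar q$ agree below degree $l$. Both of our rules come from the identity
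\begin{equation}\label{E:split}
 2K^-=\frac{G(x,y)-G(y,x)}{q(x)\bar q(y)}
 +G(y,x)\,\frac{\bar q(x)q(y)-q(x)\bar q(y)}{q(x)\bar q(x)q(y)\bar q(y)} .
\end{equation}
The first summand has no terms of degree less than $n-f$, and the second has none of degree less than $n-e+l$.

\begin{theorem}[Rule for unmatched components]\label{T:unmatched}
Suppose that $l+f>e$, and put $c=n-f$. Fix a component of length $f$, and let $S$ be the set of positions of the components of $D$ equivalent to it. Set
\[
 \chi_i=\mathbf 1_S(i)-\mathbf 1_S(c-i).
\]
If $D$ is not rigid, then $\chi$ is $(c,d)$-periodic for some $d$ with $2\le d\le n/3$ that has a multiple in $[c,n]$. The same $d$ works for every choice of component.
\end{theorem}

\begin{proof}
Let $\tau_i=1/t_C$ if $D$ has a component $C$ of length $f$ at position $i$, and let $\tau_i=0$ otherwise. The second summand of~\eqref{E:split} begins above degree $c$. So $2K^-$ has no terms below degree $c$, and its part of degree $c$ is $\sum(\tau_i-\tau_{c-i})x^iy^{c-i}$. This is either zero or the leading asymmetry. In both cases, Theorem~\ref{T:main} gives a suitable $d$ for which $\tau_i-\tau_{c-i}$ is $(c,d)$-periodic. By linear independence, the coefficient $\chi_i$ of each $1/t_C$ is $(c,d)$-periodic too.
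\end{proof}

The hypothesis $l+f>e$ holds whenever some longest component is unmatched. It also holds whenever $D$ and $D^*$ first differ at a position greater than $e$.

\begin{corollary}\label{C:unmatched}
In the setting of Theorem~\ref{T:unmatched}, suppose that the support of $\chi$ has greatest common divisor $1$, as it does when $\chi\ne0$ and $c$ is prime. Then $D$ is rigid under any one of the following conditions:
\begin{enumerate}
 \item[(i)] $S$ contains no three-term arithmetic progression;
 \item[(ii)] $f\ge n/3$;
 \item[(iii)] $f=0$ and $n$ is prime.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $D$ is not rigid, and take $d$ from Theorem~\ref{T:unmatched}. Some $i$ in the support of $\chi$ is not a multiple of $d$. Then $c-i\not\equiv c\pmod d$, so $\chi$ is a nonzero constant on the class of $c-i$ in $[1,n]$. This class has at least three elements and lies in $S$ or in $c-S$, which excludes (i). It has an element greater than $n-d$, so $c>n-d\ge2n/3$, which excludes (ii). If $f=0$ then $d$ divides $n$, which excludes (iii).
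\end{proof}

For example, $D=(12,9,6,4)/(6,3,1)$ has $n=15$ and three equal components of length $2$, with $S=\{2,5,9\}$. Here $c=13$, so $D$ is rigid by (i). The same argument applies to any shape whose longest components give a set $S$ satisfying these hypotheses, whatever those components are and whatever shorter components lie between them.

\begin{remark}
The conclusion of Theorem~\ref{T:unmatched} is met in two ways. The equivalent ribbons with row lengths $12132$ and $13212$ from~\cite{BTW} have $c=9$. For the first, $(\chi_1,\dots,\chi_8)=(1,-1,1,1,-1,-1,1,-1)$, which is periodic and nonzero off the multiples of $d=3$. For the equivalent pair of thickened ribbons with row lengths $1223$ and $1232$ in~\cite[\S2]{JL}, we have $n=7$ and $c=6$, and the support $\{2,4\}$ of $\chi$ lies within the exceptional class for $d=2$.
\end{remark}

\section{Periodicity rule for the longest components}

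When $l+f<e$, the longest components are placed symmetrically. An asymmetry near the ends of $D$ then constrains their positions.

\begin{theorem}[Rule for the longest components]\label{T:longest}
Suppose that $l+f<e$, and that $D$ and $D^*$ do not have equivalent components at position $l$. Put $c=n-e+l$. Fix a component of length $e$, and let $S$ be the set of positions of the components of $D$ equivalent to it. Set
\[
 \chi_i=\mathbf 1_S(i)-\mathbf 1_S(i-l).
\]
If $D$ is not rigid, then $\chi$ is $(c,d)$-periodic for some $d$ with $2\le d\le n/3$ that has a multiple in $[c,n]$.
\end{theorem}

\begin{proof}
If $D$ has no component at position $l$, then $l\notin B$ and $[x^l]\,q=0$. If it has a component $C$ of length $k$ there, then
\[
 [x^l]\,q=-\frac{h_{l+k}}{t_C}+\bigl(\text{a function of }h_0,\dots,h_{l+k-1}\bigr),
\]
and this coefficient determines $k$ and $t_C$. The same holds for $D^*$ and $\bar q$. By hypothesis, then, $\delta=[x^l]\,(q-\bar q)$ is nonzero.

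Let $\tau_i=1/t_C$ if $D$ has a component $C$ of length $e$ at position $i$, and let $\tau_i=0$ otherwise. These components are all matched, so the lowest part of $G(y,x)$ is $\sum\tau_ix^iy^{n-e-i}$. The first summand of~\eqref{E:split} begins above degree $c$. Hence the lowest part of $2K^-$ is
\[
 \delta\,(y^l-x^l)\sum\tau_ix^iy^{n-e-i}=\delta\sum(\tau_i-\tau_{i-l})\,x^iy^{c-i}.
\]
Apply Theorem~\ref{T:main} and take the coefficient of each $1/t_C$.
\end{proof}

\begin{corollary}
In the setting of Theorem~\ref{T:longest}, suppose that $S\cup\{l\}$ has greatest common divisor $1$. If $S$ contains no three-term arithmetic progression, then $D$ is rigid.
\end{corollary}

\begin{proof}
Distinct elements of $S$ differ by more than $e$, and $e>l$. So the support of $\chi$ is the disjoint union of $S$ and $S+l$, and it has greatest common divisor $1$. Also $\chi_{c-i}=-\chi_i$, because $S=n-e-S$. If $D$ were not rigid, the argument for Corollary~\ref{C:unmatched}(i) would give a three-term progression in $S$ or in $S+l$.
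\end{proof}

\begin{remark}
Theorem~\ref{T:main} holds for every connected shape, but our two rules do not evaluate the leading asymmetry in every case. They omit the case $l+f=e$, and they do not detect an asymmetry that only exchanges equivalent components. They also give no classification when the leading asymmetry is periodic. To obtain the full conjecture by this route, one would have to extend the periodicity to all terms of $K$ of degree at most $n$, and we have not done this.
\end{remark}

\end{document}
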